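\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\fL}{\mathfrak L}
\newcommand{\tM}{\widetilde M}
\newcommand{\hM}{\widehat M}
\newcommand{\hf}{\widehat f}
\newcommand{\tA}{\widetilde A}
\newcommand{\tD}{\widetilde D}
\newcommand{\tF}{\widetilde F}
\newcommand{\tcF}{\widetilde{\mathcal F}}
\newcommand{\td}{\tilde d}
\newcommand{\sd}{\mathsf d}
\newcommand{\scl}{s_{\rm cl}}
\newcommand{\e}{\epsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\STr}{STr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{Exact covariance of the Dirac-Born-Infeld-Myers action\\ at finite $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
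The Dirac-Born-Infeld-Myers action and its Wess-Zumino term are shown to have single-trace completions which are exactly invariant under target-space diffeomorphisms and under NS and RR gauge transformations. The covariant action of Howe, Lindstr\"om and Wulff treats the Chan-Paton variables as classical. Here the fields are $N\times N$ matrices, and the result holds to all orders in commutators, as a formal power series in the fields, for every D$p$-brane in an arbitrary bosonic background. The transformation laws close off shell and are unique up to field redefinitions. The corrections to Myers's action are given by a recursion, and all other invariant actions are obtained by lifting classical invariants in the same way. As a special case we prove the existence of Lorentz boosts for matrix coordinates, which has previously been assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

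The transverse coordinates of a stack of D-branes are matrices, and it is not evident how a change of spacetime coordinates should act on them. A non-linear transformation requires a choice of ordering. A transformation which mixes the transverse and worldvolume directions seems to require a matrix-valued reparametrisation of the brane. Gauge transformations of the $B$-field raise the T-dual problem. In this paper we construct matrix transformation laws for all of these symmetries, and an action which is invariant under them.

The standard action is that of Myers \cite{Myers}, who applied T-duality to Tseytlin's symmetrised trace \cite{Tseytlin}; see also \cite{TVR}. It is written in the physical gauge. Howe, Lindstr\"om and Wulff \cite{HLW} obtained it by gauge-fixing a covariant action on a worldvolume extended by boundary fermions, and later gave a kappa-symmetric version with a manifestly covariant Wess-Zumino (WZ) term \cite{HLWkappa}. In both papers the fermions are classical, so that the symmetries are established for Poisson brackets. Matrices are substituted only at the end, and this substitution does not preserve the symmetry algebra. The possibility of a quantisation guided by the symmetries was raised in \cite{HLW05}.

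Work with actual matrices has proceeded order by order. De Boer and Schalm \cite{dBS} formulated covariance for D-particles as independence of the base point of a normal coordinate expansion, and found that the transformation law has to involve the metric. Brecher et al.\ described D-particle actions invariant under spatial diffeomorphisms \cite{BFLV} and, in flat space, under boosts \cite{BKLV}. Both papers assume that a consistent transformation law exists. It was constructed to fourth order in the matrices in the first and to second order in commutators in the second. Matrix coordinate transformations were also studied from the worldsheet in \cite{Hassan}. The RR invariance of Myers's WZ term is known \cite{RR}. The leading action of NS gauge transformations on the matrices was found in \cite{AIJ} and extended to fourth order by Ferrari \cite{Ferrari}, who treated D-instantons and D-particles. More recently the flat-space action has been reconstructed from disk amplitudes to all orders \cite{Jejjala}. We are not aware of an all-order construction of a covariant matrix action in a general background.

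We shall establish the following for every $p\geq0$, every $N$, and every background $(g,B,\phi,C)$, on shell or not. We write $\lambda=2\pi\alpha'$.
\begin{enumerate}
\item All target-space diffeomorphisms and NS gauge transformations act on the matrix fields. The transformations are local, have the same form for all $N$, and compose correctly off shell up to $U(N)$ gauge transformations. In the covariant form defined below, the law is unique up to field redefinitions.
\item The Dirac-Born-Infeld-Myers (DBIM) and WZ terms each have a single-trace completion which is exactly invariant under these transformations and under RR gauge transformations. In the physical gauge of any coordinate system it is Myers's action plus commutator terms of relative order $\lambda^2$.
\item Every invariant of the classical theory has such a completion, and these completions generate all the invariant single-trace actions.
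\end{enumerate}
All expressions are formal power series in the matrix fields about a configuration of coincident branes. No expansion about flat space is made.

Our method extends the base-point independence of \cite{dBS} from points to surfaces. We expand about an ordinary reference brane, so that all the symmetries are manifest, and demand that nothing should depend on the choice of this brane. This calls for a flat connection on the space of reference branes, which we obtain by Fedosov's iteration \cite{Fedosov}. When the brane is a point and $B=0$, this step is the construction by Polishchuk and Tu \cite{PT} of Kapranov's non-commutative thickenings \cite{Kapranov}. The action is harder, because for traces the relevant cohomology does not vanish and there could be an anomaly. We show that all ordering effects lie in the kernel of a map studied by Feigin and Shoikhet \cite{FS}, and that the traces of this kernel have no cohomology in positive degree. The algebra needed for this is derived in the appendix.

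\section{The geometry of $\tM$ and the classical fields}

A reference brane is an embedding $f$ of the $(p+1)$-dimensional worldvolume $M$ in the target space, with Lorentzian induced metric, together with an orthonormal normal frame $n_i$. It carries hermitian matrix fields $\Phi^i$ and $A_m$, both with the dimension of length. We put
\begin{equation}
 (a,a'):=\frac{i}{\lambda}[a,a'],\qquad F=dA+\half(A,A),\qquad \cF:=F-f^*B .
\end{equation}
An NS gauge transformation shifts $A$ by a multiple of the unit matrix and leaves $\cF$ invariant. Powers of $\lambda$ are always counted with the bracket $(\,,)$ held fixed. Exterior derivatives act from the left.

Now let the reference brane depend on parameters in a space $\cB$, and set $\tM=M\times\cB$. The exterior derivative on $\tM$ is $\td=d+s$, and we refer to one-forms along $\cB$ as ghosts. We write
\begin{equation}
 \td f=e^m\partial_mf+\e^in_i,\qquad e^m=dx^m+u^m,\qquad \tA=A+c .
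\end{equation}
The ghost $\e$ describes normal displacements, $u$ reparametrisations and $c$ gauge transformations. There is also a ghost $\ell$ for rotations of the normal frame. We denote by $\tD$ the covariant derivative built from $\tA$ and from the connections induced on the tangent and normal bundles, and by $D_m$ its restriction to $M$. Since the target has no torsion,
\begin{equation}
 \tD\e^i=e^mD_m\e^i,\qquad \tD e^m=(k_i{}^m{}_n\,e^n+D^m\e_i)\,\e^i ,
 \label{torsion}
\end{equation}
where $k$ is the second fundamental form.

By \emph{letters} we mean the matrices $D_{(m_1}\cdots D_{m_r)}\Phi^i$ and the independent components of $D_{(m_1}\cdots D_{m_r}\cF_{m)n}$, for $r\geq0$. Letters of the first kind are denoted collectively by $\Phi^J$, and the corresponding derivatives of $\e$ by $\e^J$. The letters can be prescribed freely at a point. The Ricci and Bianchi identities express all other covariant derivatives through letters, their brackets and the unit matrix.

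Let $\fL$ be the free Lie algebra on the letters and $S(\fL)$ its symmetric algebra, which is the free Poisson algebra. A \emph{covariant series} is a tensor formed as a formal sum of terms
\begin{equation}
 \lambda^r\times(\text{coefficient})\times(\text{monomial in the }\e^J)\times(\text{element of }S(\fL)).
\end{equation}
The coefficients are local tensors built from the metric, the volume form of $M$, $H=dB$, $\phi$, $C$, $k$, the curvature and their derivatives. The \emph{weight} of a term is the number of $\Phi$s plus the number of ghosts. At a given weight and order in $\lambda$ we require the numbers of derivatives and brackets to be bounded. For the series we construct this follows from dimensional analysis.

A \emph{transformation law} specifies how the fields change when the reference brane is moved. It consists of covariant series $\varphi^i,\alpha_m,\chi$, of ghost numbers $1,1,2$, with $\varphi^i=-\e^i$ up to terms of higher weight. They define $s\Phi$, $sA$ and $sc$ through
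\begin{equation}
\begin{aligned}
 \tD\Phi^i&=e^mD_m\Phi^i+\varphi^i ,\\
 \tF-f^*B&=\half e^me^n\cF_{mn}+\alpha_me^m+\chi\ =:\ \tcF .
\end{aligned}
\label{law}
\end{equation}
For any covariant series $t$, the difference $\tD t-e^mD_mt$ is then another covariant series. This holds for $\Phi$, $\e$ and the coefficients. It holds for $\cF$, whose normal variation is made from the curl of $\alpha$ and the contraction of $H$ with $\e$. It passes from $t$ to $D_mt$ because the variations of the connections are tensors; the $B$-dependent part of $sA$ drops out of brackets.

The law is \emph{flat} if $s^2=0$. Differentiating \eqref{law} gives
\begin{equation}
\begin{aligned}
 s^2\Phi^i&=\tD(e^mD_m\Phi^i+\varphi^i)-R_\perp^{ij}\Phi_j-(\tcF,\Phi^i)\ =:\ R^i ,\\
 s^2\tA&=\tD\tcF+f^*H\ =:\ R_me^m+R_\circ ,
\end{aligned}
\label{errors}
\end{equation}
where $R_\perp$ is the curvature of the normal bundle over $\tM$. The middle expressions are polynomials in $e^m$ with covariant coefficients, while the left-hand sides contain no $dx$ and at most one $dx$ respectively. Hence $R^i$, $R_m$ and $R_\circ$ are covariant series. Their ghost numbers are $2,2,3$.

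We first find a flat law in the classical approximation. This is the construction of \cite{HLW} applied to a family. We use commuting Chan-Paton variables $\eta^\mu\in\mathbb R^{2q}$, with constant symplectic form $\omega=d\theta$ and bracket $(a,a')=\omega^{\mu\nu}\partial_\mu a\,\partial_\nu a'$, where $\omega^{\mu\nu}$ is the inverse of $\omega_{\mu\nu}$. Nothing is lost by this choice, since an identity which holds for all $q$ holds in $S(\fL)$ itself (see the appendix).

Let $\Psi=\exp_f(y^in_i)$, regarded as a function on $\tM$ and of the normal coordinates $y$. Let $\kappa$ be the radial homotopy operator of the Poincar\'e lemma in $y$. Then
\begin{equation}
 \Psi^*B=f^*B+b+\td\mu,\qquad b:=\kappa\Psi^*H,\quad \mu:=\kappa\Psi^*B ,
 \label{radial}
\end{equation}
where $\td$ acts on all the variables present. Let $\Psi_m$ and $\Psi_i$ be the coefficients of $e^m$ and $\tD y^i$ in $\td\Psi$. With $a=(m,i)$, we define $V^a$ and $\beta_a$ of ghost number one, and $\gamma$ of ghost number two, by
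\begin{equation}
\begin{gathered}
 \td\Psi=\Pi^a\Psi_a,\qquad \Pi^m=e^m+V^m,\qquad \Pi^i=\tD y^i+V^i,\\
 b=\half b_{aa'}\Pi^a\Pi^{a'}+\beta_a\Pi^a+\gamma .
\end{gathered}
\end{equation}
The Jacobi equation for the normal geodesics shows that their Taylor coefficients in $y$ are covariant, and that
\begin{equation}
 V^i=\e^i+O(y^2),\qquad V^m=-y^iD^m\e_i+O(y^2),\qquad \beta_a,\gamma=O(y).
\end{equation}
Setting $y=\Phi$ and $M^{ij}:=(\Phi^i,\Phi^j)$, the classical law is
\begin{equation}
\begin{aligned}
 \varphi^i&=-V^i+V^mD_m\Phi^i+M^{ij}\beta_j ,\\
 \alpha_m&=V^n\cF_{nm}+\beta_m+\beta_iD_m\Phi^i ,\\
 \chi&=\gamma+(\beta_m+\beta_iD_m\Phi^i)V^m+\half V^mV^n\cF_{mn}+\half M^{ij}\beta_i\beta_j .
\end{aligned}
\label{classical}
\end{equation}

To derive it, recall that a classical brane is a map $\hf$ from $\hM=M\times\mathbb R^{2q}$ to the target, together with a two-form $K$ obeying $dK=-\hf^*H$. Arbitrary small fields on one reference brane define such a pair by
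\begin{equation}
 \hf=\Psi(x,\Phi(x,\eta)),\qquad K=d(A+\theta)-f^*B-b .
 \label{fermi}
\end{equation}
Keep $(\hf,K)$ fixed and move the reference brane. Locally, the new Fermi coordinates define new functions $x$ and $\Phi$ on $\hM$. The form $K+f^*B+b$ is closed on $\hM\times\cB$, and by continuity it is non-degenerate on the fibres over $\tM$. Darboux's theorem with parameters gives fibre coordinates in which it restricts to $\omega$. It then equals $\td(\tA+\theta)$ for some $\tA$ with no $d\eta$ component. Thus \eqref{fermi} holds for the whole family. In terms of $e^\mu=d\eta^\mu-(\tA,\eta^\mu)$ we have
\begin{equation}
 \Pi^i=e^mD_m\Phi^i+\varphi^i+e^\mu\partial_\mu\Phi^i+V^i,\qquad
 K=\tcF+\half\omega_{\mu\nu}e^\mu e^\nu-b .
\end{equation}

The one-forms pulled back from $\hM$ are spanned by $\Pi^m$ and by $\Pi^\mu=e^\mu+W^\mu$, for some ghost $W^\mu$. Both $\Pi^i$ and $K$ must be expressible through these forms alone. We substitute $e^m=\Pi^m-V^m$ and $e^\mu=\Pi^\mu-W^\mu$, and set the remaining ghost terms to zero. The part of $K$ linear in $\Pi^\mu$ gives $W^\mu\partial_\mu=-\beta_j(\Phi^j,\cdot\,)$. The ghost part of $\Pi^i$, the part of $K$ linear in $\Pi^m$ and the part of $K$ without $\Pi$s then give the three lines of \eqref{classical}.

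We write $\scl$ for $s$ acting as a derivation of the Poisson algebra. In the family just constructed it is an actual exterior derivative, and the initial fields were arbitrary. Therefore $\scl^2=0$ identically.

Suppose finally that $\cL\,d^{p+1}x\,d^{2q}\eta$ is a top form on $\hM$ built invariantly from $\hf$, $K$ and the background. Its pull-back to the family is $\cL\prod\Pi^m\prod\Pi^\mu$, which must be closed. At $u=c=0$ this gives
\begin{equation}
 \scl\cL=D_m(V^m\cL)-(\Phi^j,\beta_j\cL).
 \label{density}
\end{equation}

\section{The matrix transformation law}

In this section we show that \eqref{classical} can be corrected to a flat law for matrices, and that any two flat laws are related by a field redefinition.

By the Poincar\'e-Birkhoff-Witt theorem, symmetrisation identifies $S(\fL)$ with the space of non-commutative polynomials in the letters. Each bracket is treated as a single factor, as in Myers's prescription. A covariant series can therefore be read either classically or as a matrix expression.

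Symmetrisation commutes with any derivation which maps $\fL$ to $\fL\oplus\mathbb R$. It follows that $D_m$, and the bracket with an element of $\fL$, are the same in the two readings. So is the variation of each letter under a given law. The variations of products differ, because symmetrising in two stages is not the same as symmetrising once. The simplest case is
\begin{equation}
 \Sym\big(\Sym(ab)\,z\big)-\Sym(abz)=\tfrac1{12}\big([a,[b,z]]+[b,[a,z]]\big)=:\langle a,b;z\rangle .
 \label{assoc}
\end{equation}
From now on $s$ denotes the matrix derivation. In the appendix we define an ideal $I\subset S(\fL)$, whose elements vanish on commuting matrices, and show that
\begin{equation}
 sI\subset I,\qquad \scl I\subset I,\qquad (s-\scl)\,S(\fL)\subset\lambda^2I .
 \label{ideal}
\end{equation}
Here coefficients, ghosts and higher even powers of $\lambda$ are understood. In particular, for the law \eqref{classical} the errors \eqref{errors} lie in $\lambda^2I$.

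For any law, $s$ is the sum of terms which raise the weight and the operator
\begin{equation}
 \delta=-\e^J\frac{\partial}{\partial\Phi^J}.
\end{equation}
This shifts $\Phi$ by a multiple of the unit matrix, so it acts only on letters outside brackets. On a monomial for which the number of such $\Phi^J$ plus the number of $\e^J$ is $n>0$, define
\begin{equation}
 h=-\frac1n\,\Phi^J\frac{\partial}{\partial\e^J},\qquad\text{so that}\qquad \delta h+h\delta=1 .
 \label{h}
\end{equation}
The product is taken inside the symmetrisation. The operator $h$ is covariant and preserves $I$.

Suppose that the derivation $s^2$ raises the weight by at least $r$. Since $\delta^2=0$, this is true initially with $r=1$. Let a bar denote the part which raises it by exactly $r$. The lowest-order term of $[s,s^2]=0$ is $[\delta,\overline{s^2}]=0$. We apply this to $\Phi$ and $\tA$, using $\delta\Phi=-\e$, $\delta\tA=0$ and $s^2\e=0$, and find
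\begin{equation}
 \delta\bar R^i=\delta\bar R_m=\delta\bar R_\circ=0 .
\end{equation}
Now make the replacement
\begin{equation}
 (\varphi^i,\alpha_m,\chi)\ \longrightarrow\ (\varphi^i-h\bar R^i,\ \alpha_m-h\bar R_m,\ \chi-h\bar R_\circ).
 \label{recursion}
\end{equation}
This adds to $s$ a derivation $\vartheta$ which raises the weight by $r$. To this order $s^2$ changes by $\delta\vartheta+\vartheta\delta$. By \eqref{h}, the change is $-\bar R^i$ on $\Phi^i$ and $-\bar R_me^m-\bar R_\circ$ on $\tA$. The new $s^2$ therefore raises the weight by at least $r+1$. The new errors again lie in $\lambda^2I$, since $\vartheta$ takes its values there. Each weight is affected by finitely many steps, so the iteration defines a flat law which differs from \eqref{classical} by terms in $\lambda^2I$. This is the law used in the rest of the paper.

Each power of $\lambda$ produced by reordering comes with a new bracket, and none of our operations lowers the number of brackets. A term with $n$ letters has fewer than $n$ brackets. The law is thus polynomial in $\lambda$ at each order in the fields, and $\lambda$ can be given its physical value.

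For uniqueness, let $s$ and $s'$ be flat laws whose difference $\vartheta=s'-s$ raises the weight by at least $r\geq1$. Write $\vartheta\Phi^i=\vartheta^i$ and $\vartheta\tA=\vartheta_me^m+\vartheta_\circ$. The equation $s\vartheta+\vartheta s+\vartheta^2=0$ shows that the leading parts of these series are $\delta$-closed. The redefinition
\begin{equation}
 \Phi^i\to\Phi^i+h\bar\vartheta^i,\qquad \tA\to\tA+(h\bar\vartheta_m)e^m+h\bar\vartheta_\circ
 \label{redef}
\end{equation}
is invertible and preserves the form of \eqref{law}. It changes $s$ by $\bar\vartheta$ plus terms of higher weight. Repeating the step brings $s$ to $s'$. If the two laws differ at order $\lambda^2$, the total redefinition differs from the identity at that order.

As an example, take a planar reference brane in flat space with $H=0$. Put $Y^n=-\Phi^j\partial^n\e_j$, $F_{ni}=D_n\Phi_i$ and $D_i=(\Phi_i,\cdot\,)$. The quadratic terms of $\alpha_m$ and $\varphi_i$ combine into $Y^nF_{na}$. The first error occurs at $r=4$, and \eqref{assoc} gives
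\begin{equation}
\begin{aligned}
 \bar R_a={}&-\langle Y^l,D_l\Phi^j\partial^n\e_j;F_{na}\rangle+\langle Y^l,D_lF_{na};Y^n\rangle\\
 &+\langle D_nY^l,F_{la};Y^n\rangle+\langle D_aY^l,F_{nl};Y^n\rangle ,
\end{aligned}
\end{equation}
where the ghosts are extracted in the order written. For $p=0$ we simplify this with the identity $\langle a,b;z\rangle-\langle z,b;a\rangle=\frac14[b,[a,z]]$. The result is $\bar R^i=-\dot\e^j\dot\e^kU^i_{jk}-\dot\e^j\ddot\e^k\,U'^{\,i}_{jk}$, where
\begin{equation}
\begin{aligned}
 U^i_{jk}&=\tfrac18\big([\ddot\Phi^i,[\Phi^k,\Phi^j]]+[\dot\Phi^j,[\Phi^k,\dot\Phi^i]]-[\dot\Phi^k,[\Phi^j,\dot\Phi^i]]\big),\\
 U'^{\,i}_{jk}&=\langle\Phi^k,\dot\Phi^i;\Phi^j\rangle .
\end{aligned}
\end{equation}
The uncorrected law is thus not flat for matrices. Its first correction is
\begin{equation}
 -h\bar R^i=\Sym\Big(\dot\e^j\dot\Phi^kU^i_{jk}+\half(\dot\e^j\ddot\Phi^k-\ddot\e^k\dot\Phi^j)\,U'^{\,i}_{jk}\Big).
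\end{equation}
A boost has $\e^j=-v^jt$. The first term then reproduces equation (15) of \cite{BKLV}, including its coefficient. The second becomes $\delta$ of $-\half\Sym(\dot\Phi^j\ddot\Phi^kU'^{\,i}_{jk})$ and amounts to a field redefinition.

\section{The DBIM action}

The action is
\begin{equation}
 S_{\rm DBI}=-T_p\int d^{p+1}x\ \STr\,(\cL_{\rm DBI}+\Delta\cL_{\rm DBI}),
\end{equation}
where
\begin{equation}
 \cL_{\rm DBI}=e^{-\phi}\sqrt{-\det\Big(P\big[E_{mn}-E_{mi}(Q^{-1}M)^{ij}E_{jn}\big]+\cF_{mn}\Big)\det Q}
 \label{dbi}
\end{equation}
is Myers's Lagrangian in Fermi coordinates. Here $E=\Psi^*g-b$ is taken at a fixed reference brane, $Q^i{}_j=\delta^i_j+M^{ik}E_{kj}$, the background is evaluated at $y=\Phi$, and $P$ replaces $Dy^i$ by $D\Phi^i$. Any such action is manifestly invariant under diffeomorphisms of $M$ and of the target, and under $U(N)$ and NS gauge transformations. Our task is to find a covariant $\Delta\cL_{\rm DBI}\in\lambda^2I$ which makes it independent of the reference brane.

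Classically, \eqref{dbi} is the density $e^{-\phi}\sqrt{-\det(\hf^*g+K)}$ on $\hM$, as in \cite{HLW}. Indeed, in the basis $(dx^m,e^\mu)$ the fibre block of the matrix is $\omega+J^TEJ$, where $J^i{}_\mu=\partial_\mu\Phi^i$. Its determinant is $\det Q$ when $\det\omega=1$, and $J(\omega+J^TEJ)^{-1}J^T=Q^{-1}M$ gives the Schur complement. Hence \eqref{density} applies.

The operation $\STr$ amounts to working modulo $(\fL,S(\fL))$. By the Leibniz rule this subspace is spanned by all commutators in the matrix reading and by all Poisson brackets in the classical one. So $\STr$ annihilates the last term of \eqref{density}, just as the integral over $\eta$ does.

The homotopy \eqref{h} does not descend to traces, and on traces $\delta$ does have cohomology. For example, $\e^{[i}\tr\Phi^j\Phi^k\Phi^{l]}$ is closed, but it is not exact because $\tr\Phi^{[i}\Phi^j\Phi^k\Phi^{l]}=0$. Such classes underlie the differential constraints found in \cite{Ferrari}. Let $I_\natural$ be the space of traces of elements of $I$. The main result of the appendix is that there is a covariant operator $h_\natural$, acting only on letters and ghosts, such that
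\begin{equation}
 \delta h_\natural+h_\natural\delta=1\qquad\text{on $I_\natural$, at positive ghost number.}
 \label{hnat}
\end{equation}

Let $\cC$ be the space of scalar forms on $\tM$ which are polynomials in $e^m$ with traces of covariant series as coefficients. Ghost number and weight will refer to these series. By \eqref{torsion} and \eqref{law},
\begin{equation}
 \td=d_0+d_1+d_2,\qquad d_0=e^mD_m ,
\end{equation}
where $d_r$ raises the ghost number by $r$. Flatness gives $\td^2=0$. Let $\cC'\subset\cC$ consist of the forms whose traces lie in $\lambda^2I_\natural$ and whose background coefficients are invariant under RR gauge transformations. The second condition will matter in the next section. By \eqref{ideal}, and because the law does not involve the RR fields, $\cC'$ is a subcomplex.

Put $L=\STr\cL\ e^0\cdots e^p$, with $\cL=\cL_{\rm DBI}$. Equations \eqref{density} and \eqref{ideal} imply
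\begin{equation}
 d_1L=d_0j+a,\qquad a\in\cC' .
 \label{anomaly}
\end{equation}
We shall show, in two steps, that any $L$ satisfying \eqref{anomaly} has an invariant completion.

The first step is to extend $a$ to a closed form in $\cC'$. For this we need a version of the algebraic Poincar\'e lemma (cf.\ \cite{BBH}): in $\cC/\cC'$, a $d_0$-closed form of ghost number $r\geq1$ and degree at most $p$ in $e^m$ is $d_0$-exact.

To see this, fix the weight and the order in $\lambda$, which $d_0$ preserves, and order the terms by the total number of derivatives on the $\e$s. This number is bounded. The part of $d_0$ which increases it acts on the ghosts alone. In momentum space it is multiplication by $e^m(k_1+\dots+k_r)_m$ on polynomials in the ghost momenta. This is the Koszul complex of $p+1$ independent variables. It is exact below degree $p+1$, with a covariant homotopy which commutes with permutations of the ghosts. Membership of $\cC'$ is a condition on the factors multiplying the ghosts and the $e^m$, so the homotopy acts on the quotient. We can therefore remove the terms with the most derivatives by subtracting a $d_0$-exact form, and the lemma follows by induction.

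The image of $\td(L-j)$ in $\cC/\cC'$ is closed and has total degree $p+2$. By \eqref{anomaly} its components have ghost number at least two. The lowest of them is $d_0$-closed and has degree at most $p$ in $e^m$, so it is $d_0z$ for some $z$. Subtracting $\td z$ leaves only higher ghost numbers. After finitely many such steps we have a form $Z$, of degree $p+1$ and positive ghost number, with
\begin{equation}
 \mathcal A:=\td(L-Z)\in\cC' .
\end{equation}

The second step is to cancel $\mathcal A$. Grade $\cC'$ by the weight plus the degree in $e^m$. This grade is preserved by $\delta$ and raised by each of $d_0$, $d_1-\delta$ and $d_2$. Since $\td\mathcal A=0$, the lowest part $\bar{\mathcal A}$ is $\delta$-closed. It has total degree $p+2$, while $M$ has dimension $p+1$, so every term in it contains a ghost. By \eqref{hnat}, the replacement
\begin{equation}
 \mathcal A\ \longrightarrow\ \mathcal A-\td\,h_\natural\bar{\mathcal A}
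 \label{recursion2}
\end{equation}
gives a closed form in $\cC'$ of higher grade. Iterating, and letting $\Delta\in\cC'$ be the sum of the successive terms $-h_\natural\bar{\mathcal A}$, we obtain
\begin{equation}
 \td\,(L-Z+\Delta)=0 .
\end{equation}
The integral over $M$ of a closed $(p+1)$-form on $\tM$ is constant on $\cB$, up to boundary terms. Only ghost number zero contributes to this integral. The ghost-free component of $\Delta$ is therefore the required $\STr\Delta\cL$.

The correction is independent of $N$ and vanishes for commuting matrices, so diagonal configurations give $N$ copies of the abelian action. The elements of $I_\natural$ have at least four letters, and $h_\natural$ supplies another $\Phi$. Hence \eqref{dbi} is uncorrected up to and including fourth order in the letters, and at $\Phi=0$ we recover Tseytlin's action. Since $h_\natural$ preserves the number of brackets, the correction is polynomial in $\lambda$ at each order in the fields.

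\section{The Wess-Zumino term}

The WZ action is
\begin{equation}
 S_{\rm WZ}=\mu_p\int d^{p+1}x\ \STr\,(\cL_{\rm WZ}+\Delta\cL_{\rm WZ}),
\end{equation}
where
\begin{equation}
 \cL_{\rm WZ}\,d^{p+1}x=\Big[e^{\cF}\,P\big[e^{\frac12i_M}e^{-b}\,\Psi^*C\big]\Big]_{p+1},\qquad i_M:=-M^{ij}i_ji_i .
 \label{wz}
\end{equation}
Here $C$ is the sum of the RR potentials, and $i_j$ is contraction with $\partial/\partial y^j$. There is now an extra requirement. The correction must preserve invariance under
\begin{equation}
 \delta_\Lambda C=d\Lambda-H\wedge\Lambda ,
\end{equation}
which is not manifest. We shall show that $\Delta\cL_{\rm WZ}$ can be chosen to be strictly invariant.

Classically, \eqref{wz} is the top component of $e^K\hf^*C$ on $\hM$, the bosonic analogue of the integrand of \cite{HLWkappa}. This is because multiplying a fibre form by $e^\omega$ and taking its top component is the same as contracting it fully with $\exp(-\frac12\omega^{\mu\nu}i_\nu i_\mu)$, as one checks in each symplectic two-plane. So \eqref{density} holds again.

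We also have $e^K\hf^*\delta_\Lambda C=d(e^K\hf^*\Lambda)$. For a test function $\psi$ on $\hM$, the same contraction formula puts the top component of $d\psi\wedge e^K\hf^*\Lambda$ in the form $j^mD_m\psi+j_i(\Phi^i,\psi)$, where $j^m$ and $j_i$ are covariant series linear in $\Lambda$. The vector fields $D_m$ and $(\Phi^i,\cdot\,)$ preserve the coordinate volume, and so
\begin{equation}
 \delta_\Lambda\cL_{\rm WZ}=D_mj^m+(\Phi^i,j_i).
\end{equation}
Both operations on the right are the same in the two readings. Thus $\delta_\Lambda L=d_0j_\Lambda$ for matrices as well, in agreement with \cite{RR}.

By \eqref{density} and \eqref{ideal}, $d_1L$ is a total derivative plus a term in $\lambda^2I_\natural$. It is linear in $\e$. Let $\mathcal E$ be the operation of integrating by parts until no derivative acts on $\e$. This operation annihilates total derivatives and preserves $\lambda^2I_\natural$. We choose $a=\mathcal E(d_1L)$ in \eqref{anomaly}. The matrix fields are inert under $\delta_\Lambda$, which therefore commutes with $d_1$ and $\mathcal E$. Using $d_0d_1+d_1d_0=0$ we find
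\begin{equation}
 \delta_\Lambda a=\mathcal E(d_1d_0j_\Lambda)=-\mathcal E(d_0d_1j_\Lambda)=0 .
\end{equation}
The coefficients in $a$ are thus RR invariant, so $a\in\cC'$. The two steps of the previous section now produce a correction in $\cC'$. The completed WZ term is independent of the reference brane and is invariant under all the gauge symmetries.

These arguments also determine the freedom in the action. Call a $\lambda$-independent covariant Lagrangian a classical invariant if its trace changes by total derivatives under $\scl$ and $\delta_\Lambda$. We used no other property of \eqref{dbi} or \eqref{wz}, so every classical invariant has an exact completion. Conversely, the term of lowest order in $\lambda$ in an exactly invariant single-trace action is a classical invariant. We can subtract its completion and repeat. The most general invariant action of the form considered here is therefore
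\begin{equation}
 S=\sum_{r\geq0}\lambda^r\int d^{p+1}x\ \STr\,(\cL_r+\Delta\cL_r),
 \label{general}
\end{equation}
where the $\cL_r$ are arbitrary classical invariants. Given $S$, they are determined up to total derivatives and brackets.

\section{Comparison with the Myers action}

It remains to eliminate the reference brane. Choose any target coordinates $(x^m,z^i)$ in which the reference branes are graphs $z^i=f^i(x)$, and any gauge for $B$. We shall construct matrices $X^i$ and $A'_m$ which do not depend on $f$, up to $U(N)$ gauge transformations, and for which
\begin{equation}
 S_{\rm DBI}+S_{\rm WZ}=S_{\rm Myers}[X,A']+O(\lambda^2).
 \label{myers}
\end{equation}
In this section the coefficients of a series may depend on the coordinates and on $B$, and $u$ is a linear function of $\e$. Neither change affects the uniqueness argument of section 3.

We begin with the classical change of variables. Let $n'_i$ be the vector along the $z$ directions which differs from $n_i$ by a tangent vector. Using the linear structure of the coordinates, define
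\begin{equation}
 \Psi_{(t)}=(1-t)(f+y^in'_i)+t\Psi,\qquad b_{(t)}=\Psi_{(t)}^*B-f^*B-\td(t\mu).
\end{equation}
At $t=1$ these are the data of section 2. At $t=0$, \eqref{fermi} is the physical gauge of \cite{HLW}, with $X=f+\Phi^in'_i$.

The derivations of \eqref{classical} and \eqref{density} used only that $\Psi$ is a tubular neighbourhood and that $\Psi^*B-f^*B-b$ is exact. They therefore apply with $t$ as an additional parameter in $\cB$. The $dt$ components of $V^m$, $\beta_a$ and $\gamma$ are $O(y)$, that of $V^i$ is $O(y^2)$, and we set that of $c$ to zero. The resulting flow raises the weight and can be integrated by iteration. It expresses the classical physical-gauge fields as invertible series in $\Phi$ and $\tA$. Integrating \eqref{density} over $t$ shows that the classical Lagrangians at the two ends agree up to total derivatives and brackets.

Now read this change of variables as a matrix substitution. Impose on $X$ and $A'$ the trivial law, under which they change only by gauge transformations. That law is flat. It induces a flat matrix law on $\Phi$ and $\tA$, which agrees with \eqref{classical} up to order $\lambda^2$. By \eqref{redef}, a further redefinition of order $\lambda^2$ turns it into the covariant law of section 3. The composite substitution defines $X$ and $A'$ exactly. Since the action is $s$-invariant and gauge invariant, its expression in these variables does not depend on $f$. Its term of order $\lambda^0$ is the symmetrised trace of the classical physical-gauge Lagrangian, which proves \eqref{myers}.

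Let $\rho_1$ be the substitution $(\Phi,A)\mapsto(X,A')$ for one choice of coordinates and NS gauge, and $\rho_2$ that for another. The fields $A$ in the two NS gauges are identified by the usual central shift. The two sets of physical-gauge matrices are related by
\begin{equation}
 \rho_{21}=\rho_2\,\rho_1^{-1},\qquad\text{so that}\qquad \rho_{32}\,\rho_{21}=\rho_{31}.
\end{equation}
Both sets are independent of the reference brane up to gauge transformations, and hence so is $\rho_{21}$. These maps are the matrix diffeomorphisms and NS gauge transformations announced in the introduction. They leave the action invariant by construction. They depend on the metric, as they must by \cite{dBS}.

In flat space with Cartesian coordinates and $B=0$, each step commutes with translations and with the Lorentz transformations preserving the split into $x$ and $z$. These act on the matrices without corrections. The remaining generators act as
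\begin{equation}
\begin{aligned}
 \delta_vX^i&=v^i{}_mx^m+v_j{}^m\Sym(X^jD_mX^i)+O(\lambda^2),\\
 \delta_vA'_m&=v_j{}^n\Sym(X^jF'_{nm})+O(\lambda^2),
\end{aligned}
\end{equation}
and the Poincar\'e algebra closes up to gauge transformations. For $p=0$ both $\cF$ and $b$ vanish. Then $\alpha$ and $\chi$ vanish at every stage, we may put $\tA=0$, and the algebra closes exactly. This is the all-order boost law whose existence was assumed in \cite{BKLV}.

\section{Discussion}

We have shown that the covariance found in \cite{HLW} survives the passage from Poisson brackets to matrices. The symmetrised classical transformations do not close, but they can be corrected to all orders, and the action can be corrected with them. Anomalies are absent because reordering produces only terms in $I$, whose traces carry no cohomology at positive ghost number. By \eqref{general}, the classical Chan-Paton variables suffice to list all the invariants of the matrix theory.

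It is essential to the result that the action is a single trace. One could obtain a covariant action from \eqref{dbi} alone by fixing the reference brane through $\tr\Phi^i=0$. That condition makes the reference brane depend on all the matrices and introduces products of traces. The action constructed here is additive on block-diagonal configurations, as a disk-level action should be.

The result has three limitations. First, the series are formal, and we have not studied their convergence. Second, covariance does not fix the higher invariants in \eqref{general}, so our completion is not claimed to be the full string effective action. That requires further input, such as T-duality or the amplitudes used in \cite{Jejjala}. Third, we have treated only the bosonic fields. Our proof relies on each non-manifest symmetry beginning with a shift of a field. The unbroken supersymmetries do not have this property, and a matrix version of the kappa-symmetric action of \cite{HLWkappa} would need an additional argument.

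\appendix
\section{Appendix}

We prove here the three algebraic statements used in the text.

The first is that an element of $S(\fL)$ is zero if it vanishes whenever the letters are replaced by functions on $\mathbb R^{2q}$, for all $q$. Such an element is a polynomial in finitely many linearly independent Lie words. Represent the letters by left multiplication on the free associative algebra truncated at a high degree. The Lie words then become linearly independent $n\times n$ matrices. The moment map for left multiplication on $T^*{\rm Mat}_n$ is onto $\mathfrak{gl}_n^*$. It therefore turns these matrices into algebraically independent functions, and it preserves brackets. This proves the statement. For series we apply it order by order in the letters.

The second statement is \eqref{ideal}. Let $\Omega$ be the algebra of polynomial differential forms in commuting variables $z$, one for each letter, with differential $\sd$. Its even part is a Poisson algebra with bracket $\sd\xi\,\sd\xi'$. Let
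\begin{equation}
 \sigma:S(\fL)\to\Omega^{\rm even},\qquad \sigma(z)=z,\qquad I:=\ker\sigma ,
\end{equation}
where $\sigma$ is the resulting Poisson homomorphism. It is onto, and it sends terms with $r$ brackets to $2r$-forms. It is injective on terms without brackets, so $I$ vanishes on commuting matrices.

Following \cite{FS}, we also give $\Omega^{\rm even}$ the associative Fedosov product
\begin{equation}
 \xi\circ\xi'=\xi\xi'-\tfrac{i\lambda}{2}\,\sd\xi\,\sd\xi' .
\end{equation}
Its commutator, multiplied by $i/\lambda$, is exactly the Poisson bracket. The $\circ$-powers of an even form equal its ordinary powers, so by polarisation symmetrised $\circ$-products are ordinary products. Hence the same linear map $\sigma$ is also a homomorphism from the matrix product to $\circ$.

Given the variations of the letters, let $\mathcal D$ be the derivation of $\Omega$ which commutes with $\sd$ and sends $z$ to $\sigma(sz)$. It is a derivation of the ordinary product, of the bracket and of $\circ$. Therefore
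\begin{equation}
 \sigma s=\mathcal D\sigma=\sigma\scl ,
 \label{intertwine}
\end{equation}
the action on coefficients and ghosts being the same throughout. So $s$ and $\scl$ preserve $I$, and their difference takes values in $I$. The same equation shows that $D_m$ and $\delta$ preserve $I$, and that a derivation which maps the letters into $I$ takes all its values there.

The derivations $s$ and $\scl$ agree at $\lambda=0$. Reversing the order of all products and sending $\lambda\to-\lambda$ fixes brackets and symmetrised products. So $s$ is even in $\lambda$ if the law is, and similarly it preserves hermiticity. This proves \eqref{ideal}.

The third statement is \eqref{hnat}. The spaces $I$ and $I_\natural$ and the operator $\delta$ are defined without reference to $\lambda$. We may therefore take the bracket to be the commutator, and identify $S(\fL)$ with the free associative algebra $T$ on the space $U$ of letters. Let $T_\natural=T/[T,T]$. Since $\sigma[T,T]$ is the space of exact even forms, a trace $w$ belongs to $I_\natural$ precisely when $\sigma w$ is exact.

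Discarding constants, we have the standard exact sequence (see e.g.\ \cite{CQ})
\begin{equation}
 0\to T_\natural\xrightarrow{\ \nu\ }T\otimes U\xrightarrow{\ \pi\ }T\to T_\natural\to0 ,
 \label{seq}
\end{equation}
where $\pi(t\otimes z)=[t,z]$ and $\nu w=\sum_z\partial_zw\otimes z$, with $\partial_z$ the cyclic derivative. On words of length $n$ these maps are $1-\tau$ and $1+\tau+\dots+\tau^{n-1}$, where $\tau$ is the cyclic permutation, and exactness follows. They commute with shifts of the letters by the unit, if the shifts act on $T\otimes U$ through the first factor only.

Define $\sigma_1(t\otimes z)=\sigma(t)\,\sd z$ and $I_1=\ker\sigma_1$. Then
\begin{equation}
 \sigma\pi=\sd\,\sigma_1,\qquad \sigma_1\nu=\deg\,\sd\,\sigma ,
 \label{squares}
\end{equation}
where $\deg$ multiplies a form by its degree. The first identity is immediate. For the second, vary each letter $z$ by a new letter $\zeta_z$. The variation of $w$ is the trace of $\sum\partial_zw\,\zeta_z$. By \eqref{intertwine} and Cartan's formula, $\sum\zeta_z\big(\sigma(\partial_zw)-i_z\sd\sigma w\big)$ is exact, and hence closed. The coefficient of $\sd\zeta_z$ in its differential gives $\sigma(\partial_zw)=i_z\sd\sigma w$. Multiplying by $\sd z$ and summing gives the result.

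It follows that \eqref{seq} restricts to an exact sequence
\begin{equation}
 0\to I_\natural\xrightarrow{\ \nu\ }I_1\xrightarrow{\ \pi\ }I\to I_\natural\to0 .
 \label{seqI}
\end{equation}
Only the two middle places need checking. If $t\in I_1$ and $\pi t=0$, then $t=\nu w$ with $\sd\sigma w=0$. By the Poincar\'e lemma $\sigma w$ is exact, so $w\in I_\natural$. If an element of $I$ has zero trace, it is $\pi t$ with $\sigma_1t$ closed. By the Poincar\'e lemma, the surjectivity of $\sigma$ and \eqref{squares}, we have $\sigma_1t=\sigma_1\nu w$ for some $w$. Then $t-\nu w$ is a preimage in $I_1$.

Now tensor \eqref{seqI} with the polynomials in the ghosts $\e^J$, and let $H^r$ denote the cohomology of $\delta$ at ghost number $r$. The maps $\sigma$ and $\sigma_1$ commute with $\partial/\partial\Phi^J$ and with symmetrised multiplication by $\Phi^J$. So the homotopy \eqref{h} acts on $I$ and on $I_1$, and $H^r(I)=H^r(I_1)=0$ for $r\geq1$. Splitting \eqref{seqI} into two short exact sequences gives
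\begin{equation}
 H^r(I_\natural)\cong H^{r+1}(\pi I_1)\cong H^{r+2}(I_\natural),\qquad r\geq1 .
\end{equation}
These isomorphisms preserve the weight. The ghost number cannot exceed the weight, so repeated application shows that $H^r(I_\natural)=0$ for all $r\geq1$.

In an orthonormal frame, fix the weight and the numbers of $\cF$s, derivatives and brackets. The corresponding part of the complex is a finite-dimensional tensor representation of $O(1,p)\times O(9-p)$, and so is completely reducible. Choose an invariant complement to $\ker\delta$ at each ghost number, once and for all. Define $h_\natural$ to vanish on these complements and to invert $\delta$ on its image, with values in the complements. This operator is covariant, has constant coefficients and satisfies \eqref{hnat}.

Finally, $\sigma$ is injective on polynomials with at most two letters, and with three letters its kernel consists of the double brackets, which are traceless. Every non-zero element of $I_\natural$ therefore has at least four letters.

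\end{document}
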